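# A short proof that Frobenius endomorphism monoids detect nuclearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lacroix and Santocanale proved that, in a star-autonomous category whose unit is dualizing, an object having the unit as a retract is nuclear exactly when its endomorphism monoid carries a Frobenius structure. We give a simpler, self-contained proof. A Frobenius structure provides an isomorphism $A^*\otimes A\to[A,A]$ of right $[A,A]$-modules, and one substitution shows that this isomorphism factors through the canonical map $\mathrm{mix}$. The same computation replaces the retract hypothesis by a weaker one, which every nuclear object satisfies. We also prove the companion theorem on images of symmetric maps, adding a hypothesis missing from its original statement.

## 1. Introduction

**Context.** The sup-preserving endomaps of a complete lattice $L$ form a Frobenius quantale precisely when $L$ is completely distributive, see [5, 10]. Complete distributivity, in turn, is nuclearity in the category of complete lattices and sup-preserving maps [7]. Here an object $A$ is *nuclear* when the canonical map $\mathrm{mix}:A^*\otimes A\to[A,A]$ is invertible.

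De Lacroix and Santocanale found the categorical statement behind these facts. They call $A$ *pseudo-affine* when the unit $I$ is a retract of $A$.

**Theorem 1** (See [3]). *In a $*$-autonomous category with dualizing unit, a pseudo-affine object $A$ is nuclear if and only if the monoid $[A,A]$ carries a Frobenius structure.*

**Contribution.** We give a short proof of Theorem 1. The direct implication needs neither the retract nor $*$-autonomy.

**Theorem A.** *For a nuclear object $A$ of a symmetric monoidal closed category, the monoid $[A,A]$ carries a Frobenius structure whose two negations coincide.*

In [3] this implication comes with a variant for images, which we prove in the following form.

**Theorem B.** *In a $*$-autonomous category with an epi-mono factorization system, let $S$ be a semigroup and let $f:S\to S^*$ be the transpose of a symmetric associative form. The image of $f$ is then a quotient semigroup of $S$, and it carries a Frobenius structure whose two negations coincide.*

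The statement in the July 2022 version of [3] omits associativity of the form. Example 8 shows that it cannot be omitted. Theorem B plays no role in the proof of Theorem 1.

The main simplification concerns the converse implication, which we obtain in a sharper form.

**Theorem C.** *In a $*$-autonomous category with dualizing unit, an object $A$ is nuclear if and only if the monoid $[A,A]$ carries a Frobenius structure and the map $\mathrm{ev}\otimes A:A\otimes A^*\otimes A\to A$ has a section. Such a section exists whenever $A$ is pseudo-affine.*

The proof of the converse in [3] goes as follows. It builds a multiplication on the dual of $[A,A]$, proves that the negations are semigroup isomorphisms, and computes both actions of $[A,A]$ on $A^*\otimes A$. It then extracts a counit by an orthogonality property of pseudo-affine objects and obtains two triangle identities from faithfulness of tensoring. Finally it converts the resulting adjunction into nuclearity.

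Our proof needs no dual multiplication, orthogonality, faithfulness or auxiliary counit. It observes that an isomorphism $k:A^*\otimes A\to[A,A]$ commutes with the right action of endomorphisms, and applies this to an endomorphism of rank one. The result is an explicit section of $\mathrm{mix}$.

**Related Work.** The proof in [3] is the only one of Theorem 1 known to us. The argument closest to ours is Santocanale's for complete lattices [10], which concludes from the fact that the image of $\mathrm{mix}$ is an ideal. That paper also remarks, separately, that a bimorphism natural in one variable factors through maps of rank one. This is a lattice analogue of our key step. The view of $\mathrm{mix}$ as a map of bimodules appears, for quantales, in the work of Egger and Kruml [5].

Our calculus is that of the Morita context of a module [1, Ch. II]. Lemmas 2, 4 and 5 are standard and have counterparts in [3]; we prove them in full. The trace form used for Theorem A is the usual one, see [3, 12], and see [6] for a related result on module categories. The comparison of two factorizations in Theorem B is an idea of [3].

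**Structure of the paper.** Section 2 fixes the notation. Section 3 translates Frobenius structures into forms, and Section 4 recalls a criterion for nuclearity. Theorems A and B are proved in Section 5 and Theorem C in Section 6. Section 7 comments on the hypotheses.

## 2. Background

Throughout, $\mathcal V$ is a symmetric monoidal closed category, written as if it were strict. We put $X^*=[X,I]$, with evaluation $\mathrm{ev}:X\otimes X^*\to I$. An object $X$ is *reflexive* if the canonical map $j_X:X\to X^{**}$ is invertible. We call $\mathcal V$ *$*$-autonomous* if all objects are reflexive, so the dualizing object is $I$. Other dualizing objects are covered in Remark 11.

**Terms.** We denote morphisms by terms in which each variable occurs exactly once, as in [11]. A term with variables of types $X_1,\dots,X_n$ stands for the map out of $X_1\otimes\dots\otimes X_n$ that permutes the factors into their order of occurrence and then applies the operations named in the term. This is well defined by coherence [9]. Equations between terms are equalities of morphisms, and substitution is precomposition. In particular, $\mathcal V$ need not have enough points.

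A map $\eta:I\to X\otimes Y$ is written $\eta'\otimes\eta''$. To interpret a term containing $\eta'$ and $\eta''$, read them as variables and precompose with $\eta$.

**Composition.** Internal composition $[X,Y]\otimes[Y,Z]\to[X,Z]$ is written by juxtaposition, in diagrammatic order, and internal identities are written $1$. Fix an object $A$, identify $[I,A]$ with $A$ and $[I,I]$ with $I$, and put
$$E=[A,A],\qquad T=A^*\otimes A .$$
We use variables $a,b$ of type $A$, variables $\xi,\zeta$ of type $A^*$, and variables $g,h$ of type $E$. Thus $ag$ is the value of $g$ at $a$. Both $\mathrm{ev}$ and $\mathrm{mix}$, the transpose of $\mathrm{ev}\otimes A$, are instances of composition:
$$\mathrm{ev}(a\otimes\xi)=a\xi,\qquad \mathrm{mix}(\xi\otimes a)=\xi a .$$
Composition is associative, so words such as $ag\xi$ or $a\zeta b$ need no brackets. Composition with a scalar $s$, that is, a term of type $I$, is a unit isomorphism. Scalars therefore move freely, as in $\xi s\otimes a=\xi\otimes sa$.

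**Dual pairings.** A map $\epsilon:X\otimes Y\to I$ has two transposes, $\epsilon^\sharp:Y\to X^*$ and $(\epsilon^\sharp)^*\circ j_X:X\to Y^*$. It is a *dual pairing* if both are invertible. By the Yoneda lemma, this agrees with the definition in [3]. If $X$ is reflexive, or if $X=Y$ and $\epsilon$ is symmetric, it suffices that $\epsilon^\sharp$ be invertible.

A dual pairing can be cancelled: if $\epsilon(u,y)=\epsilon(v,y)$ for a fresh variable $y$, then $u=v$. The same holds in the other argument.

**Lemma 2.** *Define $\langle-,-\rangle:T\otimes E\to I$ by $\langle\xi\otimes a,g\rangle=ag\xi$. If $A$ is reflexive, its transpose $E\to T^*$ is invertible. If $\mathcal V$ is $*$-autonomous, it is a dual pairing.*

*Proof.* The transpose is $[A,j_A]$ followed by the currying isomorphism $[A,A^{**}]\cong T^*$. In the $*$-autonomous case $T$ is reflexive as well. ∎

## 3. Frobenius structures

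Let $(S,\mu)$ be a semigroup, with product written $xy$, and let $\epsilon:S\otimes B\to I$ be a dual pairing. Maps $\triangleright:S\otimes B\to B$ and $\triangleleft:B\otimes S\to B$ are determined by
$$\epsilon(x,y\triangleright\beta)=\epsilon(xy,\beta)=\epsilon(y,\beta\triangleleft x).$$

**Definition 3** (See [3]). The tuple $(S,B,\epsilon,\mu,l,r)$ is a *Frobenius structure* if the *negations* $l,r:S\to B$ are invertible and
$$\epsilon(x,l(y))=\epsilon(y,r(x)),\qquad x\triangleright r(y)=l(x)\triangleleft y. \tag{1}$$

A form $\pi:S\otimes S\to I$ is *associative* if $\pi(xy,z)=\pi(x,yz)$. A *Frobenius form* is an associative form that is a dual pairing.

**Lemma 4.** *A semigroup carrying a Frobenius structure has a Frobenius form. Conversely, a Frobenius form $\pi$ yields a Frobenius structure $(S,S^*,\mathrm{ev},\mu,l,r)$, with $l=r$ if $\pi$ is symmetric.*

*Proof.* Let $\epsilon$ be a dual pairing, let $l,r$ be any maps satisfying the first equation of (1), and call $\pi(x,y)$ the common value. The transposes of $\pi$ are $\epsilon^\sharp\circ l$ and $\epsilon^\sharp\circ r$. So $\pi$ is a dual pairing exactly when $l$ and $r$ are invertible. Moreover,
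$$\epsilon(z,x\triangleright r(y))=\epsilon(zx,r(y))=\pi(y,zx),\qquad \epsilon(z,l(x)\triangleleft y)=\epsilon(yz,l(x))=\pi(yz,x).$$
So the second equation of (1) holds exactly when $\pi$ is associative. This proves the first claim.

For the converse, take for $l,r:S\to S^*$ the two transposes of $\pi$. Then $\mathrm{ev}=\pi\circ(S\otimes l^{-1})$ is a dual pairing, and the preceding paragraph applies to it. ∎

## 4. Nuclear objects

The next statement is the dual basis criterion, compare [8, III.1].

**Lemma 5.** *The object $A$ is nuclear if and only if some $\eta:I\to T$ satisfies $\eta'\eta''=1$. In that case $A$ is reflexive.*

*Proof.* If $A$ is nuclear, take $\eta=\mathrm{mix}^{-1}(1)$. Given $\eta$, the map $g\mapsto\eta'\otimes\eta''g$ inverts $\mathrm{mix}$, because
$$\eta'\eta''g=g,\qquad \eta'\otimes(\eta''\xi)a=\eta'(\eta''\xi)\otimes a=\xi\otimes a .$$
For a variable $\Phi$ of type $A^{**}$, write $\Phi(\xi)$ for its value at $\xi$. The map $\Phi\mapsto\Phi(\eta')\eta''$ inverts $j_A$, because
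$$(a\eta')\eta''=a,\qquad \Phi(\eta')(\eta''\xi)=\Phi(\eta'\eta''\xi)=\Phi(\xi).\qquad∎$$

## 5. From nuclearity to Frobenius structures

We begin with Theorem A.

**Theorem 6.** *If $A$ is nuclear, then $E$, with composition as its product $\mu$, has a Frobenius structure $(E,E^*,\mathrm{ev},\mu,l,l)$.*

*Proof.* Since $\mathrm{mix}$ is invertible, the equation $\mathrm{tr}(\xi a)=a\xi$ defines a map $\mathrm{tr}:E\to I$. The form $\pi(g,h)=\mathrm{tr}(gh)$ is associative, and
$$\pi(\xi a,h)=\mathrm{tr}(\xi(ah))=ah\xi=\mathrm{tr}((h\xi)a)=\pi(h,\xi a).$$
Hence $\pi$ is symmetric, and $\mathrm{mix}^*\circ\pi^\sharp$ is the transpose $E\to T^*$ of $\langle-,-\rangle$. That transpose is invertible by Lemmas 5 and 2, so $\pi^\sharp$ is invertible. Apply Lemma 4. ∎

We turn to Theorem B, which is not needed in Section 6. An *epi-mono factorization system* means that every map is an epi followed by a mono, and that every square $m\circ u=v\circ e$ with $e$ epi and $m$ mono has a diagonal filler. As $\mathcal V$ is closed, tensor products of epis are epis, and $[e,Z]$ is mono whenever $e$ is epi.

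**Theorem 7.** *Let $\mathcal V$ be $*$-autonomous with an epi-mono factorization system. Let $(S,\mu)$ be a semigroup, $\epsilon:S\otimes B\to I$ a dual pairing, and $f:S\to B$ a map such that $\psi(x,y)=\epsilon(x,f(y))$ is symmetric and associative. Write $f=m\circ e$, with $e:S\to C$ epi and $m$ mono. Then exactly one product $\mu_C$ makes $e$ a homomorphism, and there is a Frobenius structure $(C,C^*,\mathrm{ev},\mu_C,l,l)$.*

*Proof.* We may assume $B=S^*$ and $\epsilon=\mathrm{ev}$. Symmetry says that $f=f^*\circ j_S=e^*\circ(m^*\circ j_S)$. Duality exchanges epis and monos, so this is a second epi-mono factorization of $f$. Therefore $m=e^*\circ l$ for an isomorphism $l:C\to C^*$. The form $\pi$ with transpose $l$ then satisfies
$$\pi(e(x),e(y))=\psi(x,y). \tag{2}$$

To construct $\mu_C$, note that a map $S\otimes S\to Z$ that factors through both $e\otimes S$ and $S\otimes e$ factors through $e\otimes e$. Indeed, the two factorizations transpose to a square $[e,Z]\circ u=v\circ e$, and its diagonal $C\to[C,Z]$ transposes to the required map. This applies to $f\circ\mu:S\otimes S\to S^*$, since (2) and the hypotheses on $\psi$ give
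$$\psi(z,xy)=\pi(e(x),e(yz))=\pi(e(zx),e(y)).$$
Thus $m\circ(e\circ\mu)=n\circ(e\otimes e)$ for some $n$. The diagonal of this square is $\mu_C$, and it is unique because $e\otimes e$ is epi.

Cancelling the epis $e\otimes e$ and $e\otimes e\otimes e$ now shows that $\mu_C$ is associative and, by (2), that $\pi$ is symmetric and associative. Since $l$ is invertible, Lemma 4 applies. ∎

For instance, take $S=T$ with product $(\xi\otimes a)(\zeta\otimes b)=\xi\otimes a\zeta b$, the pairing of Lemma 2, and $f=\mathrm{mix}$. The form $\psi(\xi\otimes a,\zeta\otimes b)=(a\zeta)(b\xi)$ is symmetric. It factors through the product, so it is associative. Hence the image of $\mathrm{mix}$ carries a Frobenius structure.

In Section 7 of the July 2022 version of [3], the product $\mu_C$ is assumed to exist and $\psi$ is only required to be symmetric. The proof given there also uses associativity of $\psi$, and without it the statement fails.

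**Example 8.** In finite-dimensional vector spaces, let $S$ be the algebra spanned by the matrix units $e_{11}$ and $e_{12}$. Let $\psi$ be the symmetric form making this basis orthonormal. Then $f$ is invertible, so we may take $C=S$ and $e=\mathrm{id}$. Every associative form $\pi$ on $S$ satisfies
$$\pi(e_{12},y)=\pi(e_{11}e_{12},y)=\pi(e_{11},e_{12}y)=0,$$
because $e_{12}S=0$. By Lemma 4, this semigroup has no Frobenius structure.

## 6. From Frobenius structures to nuclear objects

**Theorem 9.** *Let $\mathcal V$ be $*$-autonomous. If the monoid $E$ carries a Frobenius structure and $\mathrm{ev}\otimes A:A\otimes A^*\otimes A\to A$ has a section $s$, then $A$ is nuclear.*

*Proof.* By Lemma 4, $E$ has a Frobenius form $\pi$. Both $\pi$ and $\langle-,-\rangle$ are dual pairings with second argument $E$. So there is an isomorphism $k:T\cong E^*\cong E$ with
$$\pi(k(\xi\otimes a),h)=ah\xi .$$
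Associativity of $\pi$ gives
$$\pi(k(\xi\otimes ag),h)=agh\xi=\pi(k(\xi\otimes a),gh)=\pi(k(\xi\otimes a)g,h),$$
whence $k(\xi\otimes ag)=k(\xi\otimes a)g$. Now substitute $g=\zeta b$:
$$k(\xi\otimes a\zeta b)=k(\xi\otimes a)\zeta b=\mathrm{mix}\bigl(k(\xi\otimes a)\zeta\otimes b\bigr).$$
With $w:A^*\otimes A\otimes A^*\to A^*$ defined by $w(\xi\otimes a\otimes\zeta)=k(\xi\otimes a)\zeta$, this reads
$$k\circ(A^*\otimes\mathrm{ev}\otimes A)=\mathrm{mix}\circ(w\otimes A). \tag{3}$$
Therefore $(w\otimes A)\circ(A^*\otimes s)\circ k^{-1}$ is a section of $\mathrm{mix}$. Its value $\eta$ at $1$ satisfies $\eta'\eta''=1$, so $A$ is nuclear by Lemma 5. ∎

**Fact 10.** *The map $\mathrm{ev}\otimes A$ has a section if $A$ is pseudo-affine or nuclear.*

*Proof.* A retraction of $A$ onto $I$ amounts to constants $p$ of type $A$ and $c$ of type $A^*$ with $pc=1$. Then $a\mapsto p\otimes c\otimes a$ is a section. If $A$ is nuclear, take $a\mapsto a\otimes\eta'\otimes\eta''$, with $\eta$ as in Lemma 5. ∎

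Theorems 6 and 9 and Fact 10 prove Theorem C, and with it Theorem 1.

**Remark 11.** Theorem 9 also holds for an arbitrary dualizing object $0$, when dual pairings and Frobenius forms take values in $0$. Lemmas 2 and 4 keep their proofs, with duals taken into $0$. In the proof of Theorem 9, give $\xi$ the type $[A,0]$ and keep $\zeta$ of type $[A,I]$. The same equations produce a section of $\mathrm{mix}:[A,I]\otimes A\to[A,A]$.

## 7. Discussion

Each hypothesis of Theorem 9 has a single role. Star-autonomy makes $k$ invertible, associativity of $\pi$ makes $k$ a map of right modules, and the section $s$ splits the left side of (3).

Some hypothesis on $A$ is needed. The published version of [3] gives a counterexample to the unrestricted converse, as reported in the introduction of [2]; it lives in one of the categories of poset-valued sets of [4]. By Theorem C, the counterexamples are exactly the objects with a Frobenius endomorphism monoid for which $\mathrm{ev}\otimes A$ has no section.
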